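\documentclass[a4paper,USenglish,cleveref,autoref]{lipics-v2021}

\newtheorem{mythm}{Theorem}
\newtheorem{myobs}[mythm]{Observation}
\newtheorem{mylem}[mythm]{Lemma}
\newtheorem{myq}{Open Problem}
\newcommand{\D}{\mathcal{D}}

\hideLIPIcs
\nolinenumbers

\title{Separable Drawings: Short Proofs of Extendability and Plane Hamiltonicity}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\ccsdesc[500]{Mathematics of computing~Graph theory}
\keywords{Simple drawings, Separable drawings, Generalized convex drawings, Plane Hamiltonicity, Extendability of drawings}

\begin{document}

\maketitle

\begin{abstract}
Aichholzer, Orthaber, and Vogtenhuber introduced separable drawings and proved that
(1)~they extend to simple drawings of complete graphs,
(2)~for complete graphs, they contain crossing-free Hamiltonian cycles and crossing-free Hamiltonian paths with prescribed ends, and
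(3)~they include all generalized convex and all 2-page book drawings.
We give simpler, self-contained proofs.
For~(1), we insert the missing edges greedily as lexicographically shortest curves.
For~(2), we define a distance in which every shortest Hamiltonian cycle or path is crossing-free.
We also recover the refinement with $2n-3$ crossing-free edges, without the external theorem used before.
For~(3), we read off the separating curve of an edge from a partial order on the other vertices.
\end{abstract}

\section{Introduction}\label{sec:intro}

In a \emph{simple drawing} of a graph, the vertices are distinct points of the plane or sphere, and each edge is a Jordan arc that joins its end-vertices and avoids all other vertices.
Two edges meet at most once, in a shared end-vertex or in a proper crossing.
Straight-line drawings are the basic example, and one would like to know which of their properties survive when the edges may bend.

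Aichholzer, Orthaber, and Vogtenhuber~\cite{aov} found a condition that preserves two such properties.
A \emph{witness} for an edge $e$ is a simple closed curve $\gamma_e \supset e$ that contains no vertex besides the ends of $e$ and meets each other edge at most once, in a proper crossing or in an end-vertex.
A simple drawing is \emph{separable} if each of its edges has a witness.
In contrast to the pseudospherical drawings of Arroyo, Richter, and Sunohara~\cite{ars}, nothing is required of the way in which two witnesses meet.
We recall the background of their main results before describing our proofs.

\subparagraph*{Extending Simple Drawings.}

Some simple drawings cannot be completed to a simple drawing of $K_n$~\cite{kyncl}, and deciding whether one given edge can be inserted is NP-hard~\cite{akpvsw}.
Completion is always possible for $x$-monotone drawings, as shown by Kyn\v{c}l and Soukup~\cite{ks}, and for separable drawings~\cite{aov}.
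A difficulty in the latter case is that separability may be lost when an edge is added.
The proof in~\cite{aov} therefore chooses all new edges at once, subject to two successive minimality conditions.
It treats conflicts with old edges by rerouting, and conflicts between new edges by exchanging subarcs.

\subparagraph*{Crossing-Free Hamiltonian Cycles and Paths.}

Rafla~\cite{rafla} conjectured that a crossing-free Hamiltonian cycle exists in each simple drawing of $K_n$, $n \geq 3$.
Stronger conjectures ask for a crossing-free Hamiltonian path between any two vertices~\cite{towards}, and for a Hamiltonian cycle inside a crossing-free subdrawing with $2n-3$ edges~\cite{bfmos}.

Bergold, Felsner, M.~Reddy, Orthaber, and Scheucher~\cite{bfmos} proved all three statements for the following class, due to Arroyo, McQuillan, Richter, and Salazar~\cite{amrs}.
The \emph{sides} of a simple closed curve are the closures of the two components of its complement.
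A side of a triangle is \emph{convex} if it contains every edge whose two end-vertices it contains.
A simple drawing of $K_n$ is \emph{generalized convex} (\emph{g-convex}) if each triangle has at least one convex side.

In~\cite{aov}, the three statements are extended to separable drawings.
The proof is a recursion, combined with the theorem of Garc\'ia, Pilz, and Tejel~\cite{gpt} that maximal crossing-free subdrawings are $2$-connected.
A longer argument, with an iterative construction and a case analysis, shows that g-convex drawings are separable.

\subparagraph*{Our Contribution.}

We reprove the three main results of~\cite{aov} in full.

\begin{mythm}[Aichholzer, Orthaber, and Vogtenhuber~\cite{aov}]\label{thm:main}
\leavevmode
\begin{enumerate}
\item Any separable drawing of an $n$-vertex graph extends to a simple drawing of $K_n$.
\item Any separable drawing of $K_n$ has a crossing-free Hamiltonian path between any two given vertices and, for $n \geq 3$, a crossing-free Hamiltonian cycle. Each of them can be chosen inside a crossing-free subdrawing with at least $2n-3$ edges.
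\item All g-convex drawings and all 2-page book drawings are separable.
\end{enumerate}
\end{mythm}

After the preliminaries in Section~\ref{sec:basics}, we prove part~1 in Section~\ref{sec:extend} (Theorem~\ref{thm:extend}).
Counting crossings with witnesses and rerouting along an edge are ideas of~\cite{aov}.
We add a lexicographic rule under which the edges can be inserted one by one.
A single rerouting then handles old and new edges alike, and the global minimization and the exchange argument disappear.

In Section~\ref{sec:ham} we obtain the cycles and paths of part~2 without induction: shortest ones are crossing-free (Theorem~\ref{thm:shortest}).
This is the classical uncrossing argument for Euclidean tours~\cite{flood}.
Our length is modeled on the potential of van Leeuwen and Schoone~\cite{ls} (see also~\cite{bm}), with witnesses in place of the lines spanned by a point set.
For the bound $2n-3$ (Theorem~\ref{thm:rich}) we use the recursion of~\cite{aov} with one change, which makes the theorem of~\cite{gpt} unnecessary.

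We then prove part~3 (Theorem~\ref{thm:convex}).
As in~\cite{ars,aov}, we split the vertices into two sets and draw the witness along the boundary of one induced subdrawing.
The configuration of Lemma~\ref{lem:five} also occurs in~\cite{aov}.
What is new is that a partial order defines the split directly, which removes the iteration and most of the cases.

The proofs use only elementary plane topology.
We do not revisit the results of~\cite{aov} on crossing-minimizing drawings, flips, and recognition.
Section~\ref{sec:conclusion} contains two open problems.

\section{Basic Properties}\label{sec:basics}

We write $uv$ for the edge between $u$ and $v$, and $\D[U]$ for the subdrawing of $\D$ induced by a vertex set $U$.
The \emph{cells} of a drawing are the components of its complement.

In a separable drawing $\D$ we fix one witness for each edge.
We take all curves to be polygonal, with any two witnesses sharing only finitely many points.
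This is no restriction: a homeomorphism makes $\D$ polygonal, and then each witness can be redrawn and perturbed on its own within the cells of $\D$.

For an edge $g$ and a point $p$, let $s_g(p)$ be $1$, $0$, or $-1$ according to whether $p$ lies inside, on, or outside $\gamma_g$.
The next observation restates the definition of a witness.

\begin{myobs}\label{obs:sign}
An edge $f \neq g$ either crosses $\gamma_g$ exactly once and has its ends strictly on opposite sides, or its interior is disjoint from $\gamma_g$.
In particular, $s_g$ is monotone along every edge.
\end{myobs}

In a \emph{2-page book drawing}, the vertices lie on a line and the edges are half-circles.
Two distinct circles centered on that line share at most one point in each of its closed half-planes, and a shared point off the line is a proper crossing.
So, as noted in~\cite{aov}, the full circles are witnesses.
This settles the second half of part~3.

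\section{Extendability}\label{sec:extend}

We make each new edge as cheap as possible, where crossing an older curve is infinitely more expensive than crossing a younger one.

\begin{mythm}\label{thm:extend}
Any separable drawing $\D$ of an $n$-vertex graph extends to a simple drawing of $K_n$.
\end{mythm}

\begin{proof}
Let $e_1, \dots, e_m$ be the edges of $\D$, and let $e_{m+1}, e_{m+2}, \dots$ be the missing edges in any order.
Put $C_i = \gamma_{e_i}$ for $i \leq m$, and put $C_i = e_i$ for $i > m$ once this edge is drawn.
An \emph{$i$-route} is a polygonal curve, possibly self-intersecting, whose interior avoids the vertices of $\D$ and meets $C_1, \dots, C_{i-1}$ only in finitely many proper crossings.
Its \emph{cost} is the vector $(c_1, \dots, c_{i-1})$, where $c_h$ counts its crossings with $C_h$.
Costs are compared lexicographically.

For $k = m+1, m+2, \dots$, draw $e_k$ as a cheapest $k$-route between its end-vertices.
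After a small shift, its interior contains no point common to two earlier curves.
A cheapest route never returns to a cell of $C_1 \cup \dots \cup C_{k-1}$ that it has left, so we can also take $e_k$ to be a simple arc.
Now, for all $i$,
\begin{equation}\label{eq:cheapest}
e_i \text{ is a cheapest $i$-route between its end-vertices.}
\end{equation}
For $i > m$ this is our rule.
For $i \leq m$ it follows from Observation~\ref{obs:sign}: the edge $e_i$ crosses only witnesses that separate its ends, and it crosses each of them once.

Suppose that a new edge $e_k$ has two points $x$ and $y$ in common with some $e_i$, $i < k$.
They are not both end-vertices, so we may orient $e_k$ and name the points such that $x$ precedes $y$ and $y$ is a crossing.
Let $P$ and $Q$ be the parts of $e_k$ and $e_i$, respectively, between $x$ and $y$.
No crossing of $e_k$ with $e_i$ lies on $C_1, \dots, C_{i-1}$, so replacing $Q$ by $P$ in $e_i$ gives an $i$-route.
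By~\eqref{eq:cheapest}, $Q$ is at most as expensive as $P$ with respect to $C_1, \dots, C_{i-1}$.

Replace $P$ in $e_k$ by a curve running close to $Q$, on the side of $e_i$ into which $e_k$ continues after $y$.
This curve crosses each of $C_1, \dots, C_{i-1}$ as often as $Q$ does.
Hence the vector of the first $i-1$ entries of the cost does not increase lexicographically.
The $i$-th entry decreases: the crossing at $y$ is gone, and the detour needs at most one crossing with $C_i$, and that only in place of a crossing at $x$.
We have found a $k$-route cheaper than $e_k$, a contradiction.
\end{proof}

\section{Crossing-Free Hamiltonian Cycles and Paths}\label{sec:ham}

Let $\D$ be a separable drawing of $K_n$.
For points $p$ and $q$, define
\[
d(p,q) = \sum_{g} |s_g(p) - s_g(q)|,
\]
where $g$ ranges over all edges.
The \emph{length} of an edge $uv$ is $d(u,v)$, and the length of a path or cycle is the sum over its edges.

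\begin{mylem}\label{lem:uncross}
If the edges $uv$ and $xy$ cross, then $d(u,x) + d(v,y) < d(u,v) + d(x,y)$.
\end{mylem}

\begin{proof}
Let $p$ be the crossing.
Each $s_g$ is monotone along both edges, so
\[
d(u,v) + d(x,y) = \bigl(d(u,p) + d(p,x)\bigr) + \bigl(d(v,p) + d(p,y)\bigr) \geq d(u,x) + d(v,y)
\]
by the triangle inequality in each summand.
The inequality is strict in the summand $g = ux$.
Indeed, $s_g(u) = s_g(x) = 0$, whereas $s_g(p) \neq 0$ because $uv$ meets $\gamma_g$ only in $u$.
\end{proof}

\begin{mythm}\label{thm:shortest}
In a separable drawing of $K_n$, every shortest Hamiltonian cycle and every shortest Hamiltonian path between two given vertices is crossing-free.
\end{mythm}

\begin{proof}
Suppose that it traverses $u, v, \dots, x, y$ in this order and that $uv$ crosses $xy$.
Reversing the part from $v$ to $x$ replaces these two edges by $ux$ and $vy$, and it keeps the ends of a path.
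By Lemma~\ref{lem:uncross}, the result is shorter.
\end{proof}

Lengths of Hamiltonian cycles are integers below $n^3$.
Thus, starting from any Hamiltonian cycle, fewer than $n^3$ such reversals remove all crossings, even if the witnesses are not known.

We turn to the bound $2n-3$.
Call a subdrawing of $\D[U]$ \emph{rich for $U$} if it is crossing-free and has at least $2|U|-3$ edges.
\emph{Cutting} $U$ along an edge $e$ of $\D[U]$ yields the sets $U_1$ and $U_2$ of the vertices of $U$ in the two sides of $\gamma_e$.
These sets share exactly the ends of $e$.

\begin{myobs}\label{obs:glue}
If $H_1$ is rich for $U_1$ and $H_2$ is rich for $U_2$, then $H_1 \cup H_2 \cup \{e\}$ is rich for $U$.
\end{myobs}

\begin{proof}
By Observation~\ref{obs:sign}, the interiors of the edges of $H_1 - e$ and of $H_2 - e$ lie strictly on opposite sides of $\gamma_e$.
So the union is crossing-free and has at least $(2|U_1|-3) + (2|U_2|-3) - 1 = 2|U|-3$ edges.
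\end{proof}

The recursion of~\cite{aov} deletes a vertex once the path has left it.
This loses an edge, which then has to be recovered.
We keep the vertex in the drawing and only strike it from the set $T$ of vertices to be visited.

\begin{mylem}\label{lem:rich}
Let $T \subseteq U$ be vertex sets and let $v, w \in T$ be distinct.
Then some subdrawing that is rich for $U$ contains a path from $v$ to $w$ with vertex set $T$.
\end{mylem}

\begin{proof}
First note that every set $U$ of at least two vertices has a rich subdrawing.
If $\D[U]$ is crossing-free, take all of its $\binom{|U|}{2} \geq 2|U|-3$ edges.
Otherwise cut $U$ along an edge that is crossed in $\D[U]$.
Each part misses one end of the crossing edge, so induction on $|U|$ and Observation~\ref{obs:glue} apply.

Now use induction on $|T|$.
If $T = \{v,w\}$, cut $U$ along $vw$ and apply Observation~\ref{obs:glue} to any rich subdrawings for the two parts.
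Otherwise choose $x \in T \setminus \{v,w\}$ and cut $U$ along $vx$, with $w \in U_2$.
The sets $T_1 = T \cap U_1$ and $T_2 = (T \cap U_2) \setminus \{v\}$ are smaller than $T$, cover $T$, and share only $x$.
By induction, a rich subdrawing for $U_1$ contains a path from $v$ to $x$ on $T_1$, and a rich subdrawing for $U_2$ contains a path from $x$ to $w$ on $T_2$.
Observation~\ref{obs:glue} combines them.
\end{proof}

\begin{mythm}\label{thm:rich}
A separable drawing of $K_n$ has a crossing-free subdrawing with at least $2n-3$ edges that contains a Hamiltonian path between two given vertices $v \neq w$.
For $n \geq 3$, it also has such a subdrawing that contains a Hamiltonian cycle.
\end{mythm}

\begin{proof}
For the path, apply Lemma~\ref{lem:rich} with $T = U$ the set of all vertices.
For the cycle, cut this set along $vw$, take such a subdrawing with a Hamiltonian path from $v$ to $w$ in each part, and apply Observation~\ref{obs:glue}.
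As $n \geq 3$, the two paths are not both the edge $vw$, so they form a Hamiltonian cycle.
\end{proof}

It remains to show that g-convex drawings are separable.
From now on we work on the sphere.
Recall that $K_4$ has just two simple drawings there, up to homeomorphism and relabeling.
One is crossing-free, and its cells are bounded by the four triangles.
The other, the \emph{crossing $K_4$}, is a quadrilateral with both diagonals inside.
A look at the latter shows the following.

\begin{myobs}\label{obs:k4}
For each triangle of a crossing $K_4$, the side that contains the fourth vertex is not convex, and it contains the outside of the quadrilateral.
\end{myobs}

\begin{mylem}\label{lem:five}
A g-convex drawing has no five vertices $a,b,p,q,y$ such that each of $ay$ and $by$ crosses $pq$ and no other edge of $\D[\{a,b,p,q\}]$.
\end{mylem}

\begin{proof}
Suppose that it does.
If $\D[\{a,b,p,q\}]$ is crossing-free, then $ay$ ends in the cell $bpq$, while $by$ ends in the cell $apq$, which is absurd.
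Otherwise the side of the triangle $apq$ containing $b$ is not convex, by Observation~\ref{obs:k4}.
The other side contains $y$, since $by$ crosses the triangle once.
It is not convex either, since $ay$ crosses $pq$.
\end{proof}

\begin{mylem}\label{lem:cell}
In a simple drawing $\D$ of $K_n$, let $F$ be a cell of $\D[X]$, let $p \in X$, and let $q$ be a vertex in $F$.
Once the edge from $p$ to $q$ has entered $F$, it stays in $F$.
\end{mylem}

\begin{proof}
Suppose that it leaves $F$ at a crossing $t$ with an edge $xy$ of $\D[X]$.
Then $p \notin \{x,y\}$, and $t$ is the only crossing of $pq$ with the triangle $pxy$.
So this triangle separates $q$ from the points of $pq$ just before $t$.
But these points and $q$ lie in the same cell $F$.
\end{proof}

\begin{mythm}\label{thm:convex}
All g-convex drawings are separable.
\end{mythm}

\begin{proof}
Fix an oriented edge $e = ab$ of a g-convex drawing $\D$.
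For each other vertex $x$, let $\alpha_x$ be the path $a,x,b$.
Let $L_x$ and $R_x$ be the sides of the triangle $abx$ to the left and to the right of $e$.
Write $x \prec y$ if $L_x \subsetneq L_y$, or equivalently $R_y \subsetneq R_x$.
Distinct vertices $x$ and $y$ are comparable exactly if $\alpha_x$ and $\alpha_y$ do not cross.
Call $y$ \emph{forced} if $L_y$ is not convex; then $R_y$ is convex.
Partition the vertices other than $a$ and $b$ into
\[
B = \{\, z : y \preceq z \text{ for some forced } y \,\} \qquad \text{and its complement } A.
\]

\emph{Step 1: We have $x \prec z$ for all $x \in A$ and $z \in B$.}
Take a forced $y \preceq z$.
If $\alpha_x$ crosses $\alpha_y$, then $e$ lies on the quadrilateral of a crossing $K_4$.
By Observation~\ref{obs:k4}, either $L_x$ and $L_y$ are both non-convex, or $R_x$ and $R_y$ are.
This is impossible, as $L_x$ and $R_y$ are convex.
So $x$ and $y$ are comparable, and $x \notin B$ gives $x \prec y \preceq z$.

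\emph{Step 2: An edge $pq$ with both ends in $A$ or both ends in $B$ does not cross $e$.}
Suppose that it does.
A $K_4$ has at most one crossing, so $\alpha_p$ and $\alpha_q$ do not cross; say $p \prec q$.
Then $L_q$ contains $p$ and $q$ but not the edge $pq$, so $q$ is forced.
Hence $p, q \in B$, and $y \preceq p \prec q$ for some forced $y$.
Now the convex side $R_y$ contains $p$ and $q$ but not the edge $pq$, a contradiction.

\emph{Step 3: Such an edge $pq$ does not cross $\alpha_y$ for any $y$ in the other set.}
By Step~1, $p$ and $q$ lie on the same side of the triangle $aby$, and $\alpha_y$ crosses neither $\alpha_p$ nor $\alpha_q$.
By Step~2 and parity, $pq$ crosses either both or none of $ay$ and $by$.
Lemma~\ref{lem:five} excludes the first option.

\emph{Step 4: The witness.}
If $A$ is empty, then $e$ is uncrossed by Step~2, and an arc running alongside $e$ closes it to a witness.
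Otherwise let $\D_A = \D[A \cup \{a,b\}]$.
The edge $e$ is uncrossed in $\D_A$; let $F$ be the cell of $\D_A$ on its right.
No single point disconnects $\D_A$, since a complete graph on at least three vertices stays connected when a vertex or a matching is removed.
So the boundary of $F$ is a simple closed curve, consisting of $e$ and an arc $\beta$ from $a$ to $b$.

For $y \in B$, Steps 1--3 show that $\D_A$ lies in $L_y$ and meets $\alpha_y$ only in $a$ and $b$.
Thus the connected set $R_y \setminus e$ lies in $F$, and so does $\alpha_y$ apart from $a$ and $b$.
An edge $yz$ with $y,z \in B$ lies in $F$ as well.
Indeed, it crosses neither $e$ nor any $\alpha_x$ with $x \in A$.
If it crossed an edge $pq$ with $p,q \in A$, it would cross the triangle $apq$ exactly once, although both of its ends are in $F$.

Close $e$ by an arc $e'$ that runs inside $F$, sufficiently close to $\beta$.
Then the interior of $e'$ avoids $\D_A$ and $\D[B \cup \{a,b\}]$.
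By Lemma~\ref{lem:cell}, each remaining edge, directed from $A$ to $B$, enters $F$ at a single point and stays there.
If it crosses $e$, then this crossing is its entry point, and it misses $e'$.
Otherwise it crosses $e'$ once.
Hence $e \cup e'$ is a witness for $e$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Conclusion and Open Problems}\label{sec:conclusion}

Theorems~\ref{thm:extend} and~\ref{thm:shortest} rest on the same fact: the edges of a separable drawing are shortest curves when length is measured by crossings with witnesses.
The edge count in Theorem~\ref{thm:rich} needed a separate argument, and we do not know whether this can be avoided.

\begin{myq}
In a separable drawing of $K_n$, is some shortest Hamiltonian cycle contained in a crossing-free subdrawing with $2n-3$ edges?
\end{myq}

The proof of Theorem~\ref{thm:shortest} uses separability only through Lemma~\ref{lem:uncross}.
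So Rafla's conjecture holds for every drawing whose edges can be given lengths as in that lemma.

\begin{myq}
Which simple drawings of $K_n$ admit edge lengths that satisfy the inequalities of Lemma~\ref{lem:uncross}?
\end{myq}

\end{document}
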